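\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{fact}[definition]{Fact}
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\title[Higher dimensional $\Delta$-systems from Skolem hulls]{Higher Dimensional $\Delta$-Systems\\ from Skolem Hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it 2020 MSC.} 03E02, 03E05, 03E55}

\begin{document}

\begin{abstract}
We give a short proof of the higher dimensional weak $\Delta$-system lemma of Todorcevic and Zhang for Fubini powers of a normal saturated ideal. The proof shows that the Skolem hulls of finite subsets of a single set in the dual filter satisfy $N_a\cap N_b=N_{a\cap b}$. It treats all dimensions and all configurations of $a$ and $b$ at once, and it uses neither forcing nor generic ultrapowers. As an application, we recover their theorems on higher dimensional chain conditions, including the one for $\sigma$-$w$-finite-c.c.\ posets.
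\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A \emph{$\Delta$-system} is a family of sets in which all pairs of distinct members have the same intersection. By a lemma of Shanin \cite{Shanin}, one can find an uncountable $\Delta$-system among any uncountably many finite sets. For a family $\langle X_a: a\in[\kappa]^n\rangle$ indexed by $n$-element sets of ordinals, a single root is too much to hope for, and one asks instead that $X_a\cap X_b$ be controlled by $a\cap b$.

Results of this kind go back to Todorcevic \cite{reals} in dimension $2$ and to Shelah \cite{Shelah} in general; Lambie-Hanson \cite{LH} gives a systematic account. They obtain the $\Delta$-system from partition properties of the index set. Todorcevic and Zhang \cite{TZ} discovered that a weak form follows from a normal saturated ideal on $\kappa$, a hypothesis that allows $\kappa\leq 2^{\aleph_0}$. They used it to verify the partition hypotheses of \cite{BBMT} at real-valued measurable cardinals.

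The proof in \cite{TZ}, which is the only one we know of, is an induction on the dimension in which the pairs $(a,b)$ are divided into three kinds. For pairs with the same maximum it passes to a generic ultrapower, invokes the preservation of saturation under forcing, applies the induction hypothesis in the extension, and pulls the result back. The purpose of this paper is to replace all of this by a short argument about Skolem hulls. We first fix the terminology, which is that of \cite{TZ}.

\begin{definition}
Let $J$ be a proper ideal on $\kappa$, with dual filter $J^*$ and family of positive sets $J^+=P(\kappa)\setminus J$. It is
\begin{enumerate}
\item \emph{uniform} if it contains all subsets of $\kappa$ of size $<\kappa$;
\item \emph{normal} if it is closed under the diagonal unions
\[\textstyle\bigtriangledown_{\eta}A_\eta=\{\alpha<\kappa:\exists\eta<\alpha\ (\alpha\in A_\eta)\};\]
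\item \emph{$\gamma$-saturated} if among any $\gamma$ positive sets, some two have positive intersection.
\end{enumerate}
The \emph{Fubini powers} are given by $J^1=J$ and by declaring $X\in J^{n+1}$ when $\{\alpha:\{b:(\alpha,b)\in X\}\notin J^n\}\in J$. We identify finite sets of ordinals with increasing sequences and regard $J^n$ as an ideal on $[\kappa]^n$.
\end{definition}

\begin{definition}
Two sets $a,b\in[\kappa]^n$ are \emph{aligned}, written $a\simeq b$, if each element of $a\cap b$ has the same position in $a$ as in $b$.

The \emph{$\nu$-$J^n$-weak-$\Delta$-system lemma} is the following statement. For all $X\in(J^n)^+$ and $\langle X_a\in[\kappa]^{<\nu}:a\in X\rangle$, there are a $J^n$-positive $Y\subseteq X$ and $W:[\kappa]^{\leq n-1}\to[\kappa]^{<\nu}$ with $X_a\cap X_b\subseteq W(a\cap b)$ for all distinct aligned $a,b\in Y$.
\end{definition}

Our main object is the following theorem.

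\begin{theorem}[{\cite[Theorem 1.9]{TZ}}]\label{theorem: Delta}
Assume that $\gamma<\kappa$ and that $J$ is a normal uniform $\gamma$-saturated ideal on $\kappa$. If $\nu\in[\gamma,\kappa)$ is an ordinal with $\cf(\nu)\geq\gamma$, then the $|\nu|$-$J^n$-weak-$\Delta$-system lemma holds for every $n\geq1$.
\end{theorem}

The proof gives the inclusion $X_a\cap X_b\subseteq W(a\cap b)$ whether or not $a$ and $b$ are aligned. Alignment matters only for the chain conditions, to which we turn next.

\begin{definition}
Let $m,n\geq1$. A poset $P$ is \emph{$J^n$-$m$-linked} if for all $X\in(J^n)^+$ and $\langle p_a\in P:a\in X\rangle$ there is a $J^n$-positive $Y\subseteq X$ such that $\{p_{a_i}:i<m\}$ has a lower bound whenever $a_0,\dots,a_{m-1}\in Y$ are pairwise aligned. When $m=2$, the poset is called \emph{$J^n$-Knaster}.
\end{definition}

\begin{definition}\label{definition: w}
A poset $P$ is \emph{$\sigma$-$w$-finite-c.c.} if it is an increasing union of sets $P_k$ $(k<\omega)$ with the following property: if $p_i,q_i\in P_k$ are compatible for each $i<\omega$, then $p_i$ and $q_j$ are compatible for some $i<j$.
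\end{definition}

The same hulls yield the other two principal results of \cite{TZ}. In both, $J$ is as in Theorem \ref{theorem: Delta}.

\begin{theorem}[{\cite[Theorem 1.11]{TZ}}]\label{theorem: linked}
Finite support iterations of $\sigma$-centered posets, as well as measure algebras, are $J^n$-$m$-linked for all $m,n\geq1$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.12]{TZ}}]\label{theorem: w}
Every $\sigma$-$w$-finite-c.c.\ poset is $J^n$-Knaster for all $n\geq1$.
\end{theorem}

Several of our ingredients are old. Systems of elementary submodels with $N_a\cap N_b\subseteq N_{a\cap b}$ are used by Shelah \cite{Shelah}, and identities of this form are familiar for hulls of indiscernibles (compare \cite{Gaifman}). Lemma \ref{lemma: end} is Solovay's pressing down argument for saturated ideals \cite{Solovay}, stated in the manner of Silver's remarkability condition \cite{Silver}. It plays the role of \cite[Lemma 3.2]{TZ}; see also \cite{Eskew} for end-extensions of models obtained from ideals. What we add is the observation that this lemma already implies the intersection property, with no indiscernibility and no further thinning.

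The paper is arranged as follows:
\begin{enumerate}
\item Section \ref{section: Delta} contains the proof of Theorem \ref{theorem: Delta};
\item Section \ref{section: linked} derives Theorem \ref{theorem: linked};
\item Section \ref{section: w} contains the proof of Theorem \ref{theorem: w};
\item Section \ref{section: remarks} comments on the hypotheses.
\end{enumerate}

It remains to record the elementary facts about ideals and hulls that will be used.

\begin{fact}\label{fact: ideal}
If $J$ is a normal uniform ideal on $\kappa$, then every $J^n$ is $\kappa$-complete, and $[C]^n\in(J^n)^*$ whenever $C\in J^*$.
\end{fact}

Indeed, $\bigcup_{\eta<\delta}A_\eta\subseteq\delta\cup\bigtriangledown_{\eta<\delta}A_\eta$ for $\delta<\kappa$, so $J$ is $\kappa$-complete, and the rest is immediate from the definition of $J^n$. In particular, a function with fewer than $\kappa$ values on a $J^n$-positive set is constant on a $J^n$-positive subset.

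\begin{notation}\label{notation: hulls}
Suppose that an infinite cardinal $\lambda\in[\gamma,\kappa)$ and a set $z$ are given. Take a regular $\chi>2^\kappa$ with $z\in H(\chi)$ and a well-ordering $<^*$ of $H(\chi)$. Let $\mathfrak A$ be $(H(\chi),\in,<^*)$ with constants for $\kappa$, $J$, $z$ and all ordinals $\leq\lambda$. For $a\in[\kappa]^{<\omega}$, let $N_a$ be the Skolem hull of $a$ in $\mathfrak A$, that is, the set of elements definable in $\mathfrak A$ from $a$. Let $\mathcal F$ be the set of functions in $N_\emptyset$ with domain $[\kappa]^{<\omega}$.
\end{notation}

\begin{fact}\label{fact: hulls}
For $c\subseteq a\in[\kappa]^{<\omega}$:
\begin{enumerate}
\item $a\cup N_c\subseteq N_a\prec\mathfrak A$ and $|N_a|=|\mathcal F|=\lambda$;
\item members of $N_a$ of size $\leq\lambda$ are subsets of $N_a$, and finite subsets of $N_a$ are members of $N_a$;
\item $N_a=\{f(a):f\in\mathcal F\}$.
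\end{enumerate}
\end{fact}

These are standard, and we use them without comment. For (2), note that $\lambda+1\subseteq N_a$. For (3), if $x$ is the unique solution of $\varphi(\cdot,a)$, let $f(d)$ be the $<^*$-least solution of $\varphi(\cdot,d)$, or $\emptyset$ if there is none.

\section{\texorpdfstring{The $J^n$-weak-$\Delta$-system lemma}{The weak Delta-system lemma}}\label{section: Delta}

From now on $J$ is a normal uniform $\gamma$-saturated ideal on $\kappa$, where $\gamma<\kappa$. Given $\lambda$ and $z$ as in Notation \ref{notation: hulls}, put
\[
C=\Big\{\alpha<\kappa:\ \alpha\notin\bigcup(J\cap N_c)\text{ for all }c\in[\alpha]^{<\omega}\Big\}.
\]
Then $C\in J^*$. To see this, let $B_\eta$ be the union of all members of $J$ that lie in some $N_c$ with $c\subseteq\eta+1$. By $\kappa$-completeness $B_\eta\in J$, and $\kappa\setminus C\subseteq\{0\}\cup\bigtriangledown_{\eta<\kappa}B_\eta$.

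\subsection{Pressing down}

\begin{lemma}\label{lemma: end}
If $\alpha\in a\in[C]^{<\omega}$, then $N_a\cap\alpha\subseteq N_{a\cap\alpha}$.
\end{lemma}

\begin{proof}
We may assume $\alpha=\max a$, since the general case follows by removing the elements of $a\setminus\alpha$ one at a time from the top. Let $c=a\cap\alpha$, and suppose that $\xi=f(a)<\alpha$ with $f\in\mathcal F$. The sets
\[
A_\eta=\{\beta<\kappa:f(c\cup\{\beta\})=\eta\}\qquad(\eta<\kappa)
\]
are pairwise disjoint, and their sequence belongs to $N_c$. By saturation, $R=\{\eta:A_\eta\in J^+\}\in N_c$ has size at most $\lambda$, so $R\subseteq N_c$. By normality, $\bigtriangledown_{\eta\notin R}A_\eta\in J\cap N_c$, so this set does not contain $\alpha$. As $\xi<\alpha$ and $\alpha\in A_\xi$, we must have $\xi\in R\subseteq N_c$.
\end{proof}

\subsection{Intersections of hulls}

\begin{proposition}\label{proposition: meet}
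$N_a\cap N_b=N_{a\cap b}$ for all $a,b\in[C]^{<\omega}$.
\end{proposition}

\begin{proof}
The inclusion $\supseteq$ is clear. We prove the other by induction on $|a\triangle b|$, the case $a=b$ being trivial. Let $\alpha=\max(a\triangle b)$; by symmetry, assume $\alpha\in a$. Let
\[
S=\{d\in[\kappa]^{<\omega}:d\setminus\alpha=a\setminus(\alpha+1)\}.
\]
If $d\in S\cap N_a$, then $d\cap\alpha\subseteq N_{a\cap\alpha}$ by Lemma \ref{lemma: end}, while $d\setminus\alpha\subseteq a\setminus\{\alpha\}$. Thus
\begin{equation}\label{eq: S}
b\in S\in N_a\qquad\text{and}\qquad S\cap N_a\subseteq N_{a\setminus\{\alpha\}}.\tag{$*$}
\end{equation}
Now let $x\in N_a\cap N_b$, say $x=f(b)$ with $f\in\mathcal F$. The statement ``$x=f(d)$ for some $d\in S$'' is true and has its parameters in $N_a$, so it has a witness $d\in N_a$. By \eqref{eq: S}, $x=f(d)\in N_{a\setminus\{\alpha\}}$. The induction hypothesis for $a\setminus\{\alpha\}$ and $b$ gives $x\in N_{a\cap b}$.
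\end{proof}

The sets $N_c\cap\kappa$ are therefore roots of size $\lambda$. To finish, we cut them down to size less than $\lambda$.

\begin{proof}[Proof of Theorem \ref{theorem: Delta}]
Let $X\in(J^n)^+$ and $\langle X_a\in[\kappa]^{<|\nu|}:a\in X\rangle$ be given. For each $a\in X$, $\max(\cf(\nu),|X_a|^+)$ is an infinite regular cardinal in $[\gamma,|\nu|]$. Shrinking $X$, assume that it has a constant value $\lambda$. Form the hulls with this $\lambda$ and with $z=\langle X_a:a\in X\rangle$. Then $X_a\in N_a$, and so $X_a\subseteq N_a$.

Enumerate $\mathcal F$ as $\{f_\xi:\xi<\lambda\}$ and let $W_\delta(c)=\{f_\xi(c):\xi<\delta\}\cap\kappa$, so that $N_c\cap\kappa$ is the increasing union of the $W_\delta(c)$ for $\delta<\lambda$. Since $\lambda$ is regular and $|X_a|<\lambda$, for each $a\in X$ there is $\delta<\lambda$ such that
\[
X_a\cap N_c\subseteq W_\delta(c)\quad\text{for all }c\subseteq a.
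\]
By Fact \ref{fact: ideal}, one $\delta$ works for all $a$ in a $J^n$-positive $Y\subseteq X\cap[C]^n$. The values of $W=W_\delta$ have size $<\lambda\leq|\nu|$. For any $a,b\in Y$, Proposition \ref{proposition: meet} gives
\[
X_a\cap X_b\subseteq X_a\cap N_a\cap N_b=X_a\cap N_{a\cap b}\subseteq W(a\cap b).\qedhere
\]
\end{proof}

\section{Applications to iterations and measure algebras}\label{section: linked}

In this section and the next, $\lambda=\max(\gamma,\aleph_0)$. The following two lemmas hold for any parameter $z$. The first is the only place where alignment is used.

\begin{lemma}\label{lemma: aligned}
Let $X\in(J^n)^+$, and let $w(a,c)\in N_c$ be given for all $c\subseteq a\in X$. Then there is a $J^n$-positive $Y\subseteq X\cap[C]^n$ such that $w(a,a\cap b)=w(b,a\cap b)$ for all $a\simeq b$ in $Y$.
\end{lemma}

\begin{proof}
For $e\subseteq n$, let $a[e]$ consist of the elements of $a$ whose positions lie in $e$, and choose $f^a_e\in\mathcal F$ with $w(a,a[e])=f^a_e(a[e])$. The map $a\mapsto\langle f^a_e:e\subseteq n\rangle$ has at most $\lambda$ values, so it is constant on a $J^n$-positive $Y\subseteq X\cap[C]^n$. This suffices, because $a\simeq b$ implies $a\cap b=a[e]=b[e]$ for some $e$.
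\end{proof}

\begin{lemma}\label{lemma: functions}
Let $X\in(J^n)^+$, and for $a\in X$ let $s_a\in N_a$ be a finite function with values in $\omega$. There is a $J^n$-positive $Y\subseteq X$ such that whenever $a_0,\dots,a_{m-1}\in Y$ are pairwise aligned, $s=\bigcup_{i<m}s_{a_i}$ is a function and $s\restriction N_{a_i}=s_{a_i}$ for each $i<m$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma: aligned} to $w(a,c)=s_a\restriction N_c$, which is a finite subset of $N_c$. Note that $\dom(s_a)\subseteq N_a$ for all $a\in X$. Hence for $a\simeq b$ in $Y$, Proposition \ref{proposition: meet} gives
\[
s_b\restriction N_a=s_b\restriction N_{a\cap b}=s_a\restriction N_{a\cap b}\subseteq s_a,
\]
and both assertions follow.
\end{proof}

The reductions to finite functions in the next proof are those of \cite[Section 4]{TZ}.

\begin{proof}[Proof of Theorem \ref{theorem: linked}]
Let $X\in(J^n)^+$ and $\langle p_a:a\in X\rangle$ be given. We are free to strengthen the conditions $p_a$.

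Suppose first that $P$ is a finite support iteration whose iterand $\dot Q_\beta$ is forced to be the union of centered sets $\dot Q_{\beta,k}$ $(k<\omega)$. By the usual induction on the length of the iteration, we may strengthen $p_a$ so that for some $s_a:\supp(p_a)\to\omega$,
\[
p_a\restriction\beta\Vdash p_a(\beta)\in\dot Q_{\beta,s_a(\beta)}\quad\text{for all }\beta\in\supp(p_a).
\]
Apply Lemma \ref{lemma: functions} with $z=\langle s_a:a\in X\rangle$, and let $a_i$ and $s$ be as there. A lower bound $q$ for the $p_{a_i}$ is built by recursion on $\beta\in\dom(s)$: the condition $q\restriction\beta$ forces all $p_{a_i}(\beta)$ with $\beta\in\supp(p_{a_i})$ into the centered set $\dot Q_{\beta,s(\beta)}$, and we let $q(\beta)$ name a common extension.

Now suppose that $P$ is the poset of nonzero elements of a measure algebra. By Maharam's theorem \cite{Maharam}, there is a countable partition of unity such that below each piece the algebra is isomorphic to that of the product measure $\mu$ on $2^I$, for some possibly empty set $I$. Shrinking $X$ and strengthening the $p_a$, we may work below one piece. Represent $p_a$ by a set $F_a\subseteq2^I$ depending on a countable set $D_a$ of coordinates. By the Lebesgue density theorem, there is a finite partial function $s_a$ from $D_a$ to $2$ whose cylinder $[s_a]$ satisfies $\mu(F_a\mid[s_a])>1-1/m$.

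Apply Lemma \ref{lemma: functions} with $z=\langle(D_a,s_a):a\in X\rangle$, and let $a_i$ and $s$ be as there. Since $D_{a_i}\subseteq N_{a_i}$, we have $s\restriction D_{a_i}=s_{a_i}$. By independence,
\[
\mu(F_{a_i}\mid[s])=\mu(F_{a_i}\mid[s_{a_i}])>1-1/m\quad\text{for all }i<m,
\]
so $\bigcap_{i<m}F_{a_i}$ has positive measure.
\end{proof}

\section{\texorpdfstring{The $\sigma$-$w$-finite chain condition}{The sigma-w-finite chain condition}}\label{section: w}

Let $P=\bigcup_kP_k$ be as in Definition \ref{definition: w}, and let $X\in(J^n)^+$ and $\langle p_a\in P:a\in X\rangle$ be given. Shrinking $X$, assume that all $p_a$ lie in one piece $Q=P_k$. Form the hulls with $z=(P,\leq_P,Q,\langle p_a:a\in X\rangle)$.

Write $p\perp q$ if $p$ and $q$ are incompatible in $P$. For $A,B\subseteq Q$, let
\[
A^\perp=\{q\in Q:p\perp q\text{ for all }p\in A\},
\]
and write $A\perp B$ if $B\subseteq A^\perp$. This relation is symmetric.

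\subsection{Interpolation}

In the terminology of Pillay and Srour \cite{PS}, the chain condition says that incompatibility is an \emph{equation} on $Q$. The next lemma is the usual reformulation of that notion.

\begin{lemma}\label{lemma: finite}
Every family $\mathcal B$ of subsets of $Q$ has a finite subfamily $\mathcal B_0$ with $(\bigcup\mathcal B_0)^\perp=(\bigcup\mathcal B)^\perp$.
\end{lemma}

\begin{proof}
Otherwise, with $B=\bigcup\mathcal B$, we have $F^\perp\supsetneq B^\perp$ for every finite $F\subseteq B$. For $j<\omega$, recursively choose $q_j\in\{r_i:i<j\}^\perp\setminus B^\perp$ and then $r_j\in B$ compatible with $q_j$. Since $r_i\perp q_j$ for all $i<j$, this contradicts Definition \ref{definition: w}.
\end{proof}

The proof of Proposition \ref{proposition: meet} can now be repeated with finitely many witnesses in place of one.

\begin{proposition}\label{proposition: interpolation}
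Let $a,b\in[C]^{<\omega}$, and let $A\in N_a$ and $B\in N_b$ be subsets of $Q$ with $A\perp B$. Then there are subsets $A'\supseteq A$ and $B'\supseteq B$ of $Q$ such that $A',B'\in N_{a\cap b}$ and $A'\perp B'$.
\end{proposition}

\begin{proof}
We use induction on $|a\triangle b|$, the case $a=b$ being trivial. By symmetry, assume that $\alpha=\max(a\triangle b)\in a$, and take $S$ as in \eqref{eq: S}. Write $B=f(b)$ with $f\in\mathcal F$, and put
\[
T=\{d\in S:f(d)\subseteq A^\perp\},\qquad A^*=\Big(\bigcup_{d\in T}f(d)\Big)^\perp.
\]
Then $A\subseteq A^*$, and $A^*\perp B$ because $b\in T$. By Lemma \ref{lemma: finite}, $A^*=(\bigcup_{d\in T_0}f(d))^\perp$ for some finite $T_0\subseteq T$. Since $T,A^*\in N_a$, we can choose $T_0\in N_a$. By \eqref{eq: S}, $T_0$ is a finite subset of $N_{a\setminus\{\alpha\}}$, so $A^*\in N_{a\setminus\{\alpha\}}$. Now apply the induction hypothesis to $A^*$ and $B$.
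\end{proof}

\subsection{\texorpdfstring{The $J^n$-Knaster property}{The Knaster property}}

\begin{proof}[Proof of Theorem \ref{theorem: w}]
For $c\subseteq a\in X$, let
\[
w(a,c)=\Big(\bigcup\{B\in N_c:B\subseteq\{p_a\}^\perp\}\Big)^\perp.
\]
Clearly $p_a\in w(a,c)$. By Lemma \ref{lemma: finite}, finitely many $B\in N_c$ suffice in this definition, so $w(a,c)\in N_c$. Let $Y$ be given by Lemma \ref{lemma: aligned}.

Suppose that $a\simeq b$ are in $Y$ and $p_a\perp p_b$, and let $c=a\cap b$. Proposition \ref{proposition: interpolation}, applied to $\{p_a\}$ and $\{p_b\}$, gives $B\in N_c$ with $p_b\in B\subseteq\{p_a\}^\perp$. But then
\[
p_b\in w(b,c)=w(a,c)\subseteq B^\perp,
\]
so $p_b\perp p_b$, which is absurd.
\end{proof}

\section{Concluding remarks}\label{section: remarks}

Saturation was used exactly once, to bound the size of $R$ in Lemma \ref{lemma: end}. For families of finite sets, the degree of saturation does not even affect the size of the roots.

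\begin{remark}
The $\omega$-$J^n$-weak-$\Delta$-system lemma holds whatever the value of $\gamma<\kappa$. Given finite sets $X_a$, form the hulls with $\lambda=\max(\gamma,\aleph_0)$ and $z=\langle X_a:a\in X\rangle$. For each $a\in X$ there is a finite $\mathcal G\subseteq\mathcal F$ such that $X_a\cap N_c\subseteq\{f(c):f\in\mathcal G\}$ for all $c\subseteq a$. One $\mathcal G$ works on a $J^n$-positive subset of $X\cap[C]^n$, and $W(c)=\{f(c):f\in\mathcal G\}\cap\kappa$ is as required.
\end{remark}

In Section \ref{section: w} it was essential that Lemma \ref{lemma: finite} produces a finite subfamily, since an infinite subset of a hull need not be a member of it. Our argument therefore does not address the following question of Todorcevic and Zhang.

\begin{question}[{\cite[Question 6.1]{TZ}}]
Let $J$ be a normal uniform ideal on $\kappa$, and suppose that $P(\kappa)/J$ is a countable union of sets containing no infinite antichain. Must $P(\kappa)/J$ be $J^n$-Knaster for every $n$?
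\end{question}

\end{document}
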